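\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newcommand{\bp}{\bar\phi}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\td}{\mathrm{d}}
\newcommand{\tS}{\widetilde S}
\newcommand{\tP}{\widetilde\Phi}

\title{False vacuum decay from an exact flow with bounded fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We construct a real, non-convex effective action for false vacuum decay that is defined at any coupling and on any background. It is the unique solution of a closed flow equation: the Wetterich equation with a cap on the propagator. At fixed ultraviolet cutoff, we bound its difference from the exact effective action of a metastable phase. The resulting decay rate reproduces the bounce expansion to all loop orders, with exponentially small dependence on the cap. In a strongly coupled toy model we prove, without truncating the flow, that the effective potential has a barrier.
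}

\begin{document}
\maketitle

\section{Introduction}

Gravitational wave signals from first-order phase transitions, and the lifetime of the electroweak vacuum, depend on the rate of false vacuum (FV) decay. In many models the barrier is shaped by radiative corrections or strong dynamics. One would like to obtain the rate from an effective action that already contains these effects, and to know the error made in doing so.

The semiclassical theory \cite{Langer,Coleman,CC} has been extended to radiative barriers \cite{Weinberg}, to self-consistent bounces \cite{GM,PT}, and to two-loop resummations \cite{CG}. These methods expand around a saddle point. Lattice simulations do not, and are well developed for thermal nucleation \cite{MR,MRT}; their counterparts for tunneling have been tested in quantum mechanics \cite{SDE,JS}. In the functional renormalization group (FRG) \cite{Wetterich}, one stops the flow at a coarse-graining scale and treats the remaining modes at one loop \cite{BTW,ST}. The residual scale dependence can be severe. In the model of Ref.~\cite{MRT}, the logarithm of the rate moves from about $-250$ to $-130$ when the scale is raised by half.

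The closest earlier work is that of Croon, Hall and Murayama \cite{CHM}. They proposed to restrict the size of fluctuations instead of their momentum, and implemented this in a quasi-stationary effective action (QSEA) with a background-dependent regulator. Their regulator is limited to the derivative expansion, their flow was closed in the local potential approximation (LPA), and their rate comes without an error estimate. We will also see that, without truncation, their regulator does not avoid convexity.

In this paper we keep their physical idea and realize it differently. The resulting \emph{bounded-fluctuation effective action} (BFEA) has three properties.
\begin{enumerate}
\item At any coupling, it differs from the exact one-particle irreducible (1PI) action of a theory restricted to one phase by an explicitly bounded amount (Theorem~\ref{thm:error}).
\item It gives the decay rate with no further functional determinant. In the semiclassical regime the rate is correct to every loop order, and its scheme dependence is exponentially small (Theorem~\ref{thm:rate}).
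\item It obeys a closed flow equation on arbitrary backgrounds. The equation has no pole and has a unique global solution (Theorem~\ref{thm:flow}).
\end{enumerate}
We know of no earlier non-convex effective action with a closed flow and such error bounds.

Our main tool is the martingale representation of entropy in the form given by Eldan and Mikulincer \cite{EM}, which builds on work of F\"ollmer and of Lehec \cite{Lehec}. Stochastic control has been used in constructive field theory \cite{BG}, and Ref.~\cite{KSF} suggested that the Wetterich equation might have a control interpretation. Describing a metastable phase by restricted or localized states goes back to Refs.~\cite{PL,WW}. The new ingredient here is the cap on the control, together with its consequences for vacuum decay.

Section~\ref{sec:def} defines the BFEA and gives the decay rate. Section~\ref{sec:frg} presents the flow equation, its LPA and examples. We conclude in Sec.~\ref{sec:conc}. The proofs are in the appendices.

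\section{A bounded-fluctuation effective action for false vacuum decay}\label{sec:def}

We first explain why quadratic regulators do not suffice (Sec.~\ref{sec:convex}). We then define the BFEA (Sec.~\ref{sec:bfea}) and use it to write the rate (Sec.~\ref{sec:rate}).

Throughout, we consider real scalar fields on a $d$-dimensional torus of volume $\V$ with an ultraviolet cutoff. Field space is then $\mathbb R^N$, with the $L^2$ inner product and flat measure. Unless stated otherwise the cutoff is $|p|\le\Lambda$, which preserves translations. The main example is
\begin{equation}\label{eq:S}
S[\phi]=\int\td^dx\left[\tfrac12(\partial\phi)^2+V(\phi)\right]
\end{equation}
with quartic $V$, but the construction applies to any $C^1$ action with polynomially bounded gradient. We write $z_+=\max(z,0)$. Functions of symmetric operators act on their eigenvalues.

\subsection{Quadratic regulators and the convexity of effective actions}\label{sec:convex}

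The effective action with regulator $R\ge0$ is usually written as a modified Legendre transform. By the Gibbs variational principle it equals
\begin{equation}\label{eq:gibbs}
\Phi^R[\bp]=\min_{\rho:\ \langle\phi\rangle_\rho=\bp}
\left\langle S[\phi]+\tfrac12(\phi-\bp)R(\phi-\bp)+\ln\rho\right\rangle_\rho ,
\end{equation}
where $\rho$ is a probability density. For $R=0$ this is the 1PI action $\Phi$, which is strictly convex.

In Ref.~\cite{CHM} the source is determined at fixed regulator. The QSEA is therefore $\Phi^R[\bp]$ evaluated at
\begin{equation}
R=\left(k^2-p^2-\overline{V''}\right)_+,\qquad
\overline{V''}=\frac1\V\int\td^dx\,V''(\bp(x)).
\end{equation}
On the open set $\overline{V''}>k^2$ this regulator vanishes. There the exact QSEA equals $\Phi$, so it has at most one stationary point in that set. At $k=0$ the set contains both classical vacua, and also any bubble that fills a small enough fraction of the volume. Separate stationary points near these configurations can thus arise only through a truncation.

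A different quadratic regulator does not cure this. Replace $S$ and $R$ by $S/\hbar$ and $R/\hbar$, let $\phi_F$ be the FV, and consider
\begin{equation}
S[\phi_F+\eta]+\tfrac12\eta R\eta-S[\phi_F].
\end{equation}
Suppose this is negative for some $\eta$. Putting a small weight $w$ at $\phi_F+\eta$ and the rest at $\phi_F-w\eta/(1-w)$ then lowers \eqref{eq:gibbs} at order $1/\hbar$, so the tree-level term is wrong. Suppose instead that it is positive for all $\eta\neq0$, which requires $R\neq0$. Laplace's method then gives the determinant of $S''+R$ in place of that of $S''$, so the one-loop term is wrong. Apart from the borderline case, a quadratic regulator strong enough to exclude the true vacuum also distorts small fluctuations.

\subsection{Defining the bounded-fluctuation effective action}\label{sec:bfea}

We instead restrict the states allowed in the variational principle. Fix a positive definite kernel $K$, for example $p^2+\kappa^2$, and a number $\beta\ge1$, which we call the cap. Build the fluctuation from Gaussian increments of adjustable size,
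\begin{equation}\label{eq:eta}
\eta=K^{-1/2}\int_0^\tau u_t\,\td w_t,\qquad 0\le u_t\le\beta .
\end{equation}
Here $w_t$ is a Brownian motion in $\mathbb R^N$. The control $u_t$ is a symmetric matrix that may depend on the history of $w$ up to time $t$. For $0\le\tau\le1$, define
\begin{equation}\label{eq:def}
\Gamma_\tau[\bp]=c_K+\inf_u\E\left[S[\bp+\eta]
+\frac12\int_0^\tau\td t\,\Tr\left(\frac{(1-u_t)^2}{\tau-t}-u_t^2\right)\right],
\end{equation}
with $c_K=\frac12\ln\det(K/2\pi)$. The BFEA is $\Gamma\equiv\Gamma_1$. It is real and finite for every $\bp$.

The trace term is the entropy cost of Ref.~\cite{EM}. The choice $u=1$ gives the free energy of a Gaussian state with covariance $K^{-1}$. Other choices generate non-Gaussian states, and the cap keeps their tails under control. For every convex $f$ of polynomial growth, at $\tau=1$,
\begin{equation}\label{eq:dom}
\E f(\bp+\eta)\le\langle f\rangle_C,\qquad C=\beta^2K^{-1},
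\end{equation}
where $\langle\cdot\rangle_C$ is the Gaussian average with mean $\bp$ and covariance $C$. A distant vacuum can therefore enter only with exponentially small weight.

To say what $\Gamma$ computes, we compare it with another theory. A \emph{comparison action} $\tS$ is a $C^2$ action with polynomially bounded gradient, Hessian bounded below, and $\tS\ge b|\phi|^2-b'$ for some $b>0$. Typically it agrees with $S$ in one phase and has the other phase removed. Let $\tP$ be its exact 1PI action. Let $G_\tau[\bp]$ be its exact propagator with regulator $R_\tau=(1/\tau-1)K$, and set
\begin{equation}\label{eq:g}
g_\tau[\bp]=\tau^{-1}K^{1/2}G_\tau[\bp]K^{1/2}.
\end{equation}
This is the propagator in units of the free regulated propagator $\tau K^{-1}$.

\begin{theorem}\label{thm:error}
Let $f_\pm$ be convex functions of polynomial growth with $-f_-\le S-\tS\le f_+$. Then for every background $\bp$,
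\begin{equation}\label{eq:error}
-\langle f_-\rangle_C\ \le\ \Gamma[\bp]-\tP[\bp]\ \le\ \langle f_+\rangle_C+D,
\end{equation}
where
\begin{equation}\label{eq:D}
D=\frac12\,\E\int_0^1\frac{\td t}{1-t}\,\Tr\frac{(g_{1-t}-\beta)_+^2}{g_{1-t}} .
\end{equation}
In $D$, the matrix $g_{1-t}$ is evaluated along the process that starts at $\bp$ and has control $u_t=\min(g_{1-t},\beta)$. In particular, $D=0$ if $g_\tau\le\beta$ everywhere. A sufficient condition for this is $\beta\tS''\ge K$.
\end{theorem}

The proof is in App.~\ref{app:error} and uses no expansion in the coupling. The terms $\langle f_\pm\rangle_C$ are free-field averages that measure the influence of the other phase. The term $D$ measures how much the cap cuts into fluctuations of the phase itself. The comparison action enters only the estimate: $\Gamma$ is computed from the unmodified $S$. Since $\tP$ does not depend on $K$ or $\beta$, the theorem also bounds the scheme dependence of $\Gamma$.

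\subsection{The decay rate}\label{sec:rate}

The negative mode and the translations of a bubble are not bounded fluctuations, so we separate them with collective coordinates \cite{GS}. Choose a bubble profile $\phi_b$. Let $e_1,\dots,e_d$ be an orthonormal basis for the span of the $\partial_\mu\phi_b$, and let $e_0$ be a unit vector orthogonal to them along which the bubble grows. Write
\begin{equation}
\phi=\phi_b+qe_0+\psi,\qquad \psi\in Y=\{e_0,\dots,e_d\}^\perp .
\end{equation}
Fixing the position of the bubble gives a factor $\V$ and the Jacobian $\Delta=|\det(e_\mu\cdot\partial_\nu\phi)|$. The weights of the FV and of a bubble with coordinate $q$ are
\begin{equation}\label{eq:weights}
Z_F=\int_{\Omega_F}\td\phi\,e^{-S},\qquad
Z_b(q)=\int_{\Omega_b}\td\psi\,\Delta\,e^{-S},
\end{equation}
where $\Omega_F$ and $\Omega_b$ are compact neighborhoods of $\phi_F$ and of $\psi=0$.

Our physical input is the standard one \cite{Langer,CC}; see Ref.~\cite{AFFS} for a review. The rate per volume is twice the imaginary part of the one-bubble term, which comes from half of the imaginary direction in $q$. Thus $\gamma_{\rm FV}$ is the saddle-point expansion of $\int\td y\,Z_b(q_*+iy)/Z_F$, taken around the minimum $q_*$ of $Z_b$. A similar constrained weight is measured in lattice studies of nucleation \cite{MR}.

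Both weights follow from the BFEA. Let $L$ be a smooth, compactly supported function equal to $\ln\Delta$ near $\phi_b$. Let $\Gamma^q$ be the BFEA on $Y$ for the action $S_q[\psi]=(S-L)[\phi_b+qe_0+\psi]$, with the form $K$ restricted to $Y$. Define
\begin{equation}\label{eq:B}
B(q)=\min_{\bar\psi\in\Omega_b}\Gamma^q[\bar\psi]-\min_{\bp\in\Omega_F}\Gamma[\bp].
\end{equation}
If $B_j$ denotes the $j$th derivative of $B$ at its maximum, the rate is
\begin{equation}\label{eq:rate}
\gamma_{\rm FV}=\sqrt{\frac{2\pi}{|B_2|}}\;e^{-B_0}
\left[1+\left(\frac{5B_3^2}{24B_2^3}-\frac{B_4}{8B_2^2}\right)+\dots\right].
\end{equation}
The bracket is the saddle-point series of a one-dimensional integral. Every mode in $Y$ has been integrated out without expansion.

\begin{theorem}\label{thm:rate}
(a) Take comparison actions for $S$ and $S_q$, with partition functions $\widetilde Z_F$ and $\widetilde Z_q$, whose mean fields lie in $\Omega_F$ and $\Omega_b$. If \eqref{eq:error} bounds the errors on these sets by $\epsilon_F$ and $\epsilon_q$, then at any coupling
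\begin{equation}\label{eq:ratea}
\left|B(q)+\ln(\widetilde Z_q/\widetilde Z_F)\right|\le\epsilon_F+\epsilon_q .
\end{equation}

(b) Let $S$ be smooth and translation invariant, with a nondegenerate local minimum $\phi_F$. Let $\phi_b$ be a stationary point whose only non-positive modes are one negative mode $e_0$ and the $d$ translations. Take any $K$ and $\beta$ such that $\beta S''[\phi_F]>K$, and $\beta S''[\phi_b]>K$ on $Y$. Let $\Omega_F$ and $\Omega_b$ be sufficiently small balls. Replace $S$ and $K$ by $S/\hbar$ and $K/\hbar$ at fixed cutoff and volume. Then there are $c,q_0>0$ such that
\begin{equation}\label{eq:rateb}
e^{-B(q)}=\frac{Z_b(q)}{Z_F}\left[1+O(e^{-c/\hbar})\right]
\qquad\text{uniformly for }|q|\le q_0 .
\end{equation}
For every $n$, keep $n$ corrections in \eqref{eq:rate} and evaluate the derivatives as finite differences with step $\hbar^{n+1}$. The result equals the $(n+1)$-loop rate up to a relative error $O(\hbar^{n+1})$. Its relative dependence on $K$, $\beta$ and $L$ is exponentially small in $1/\hbar$.
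\end{theorem}

The proof is in App.~\ref{app:rate}. Finite differences appear only so that we need not assume $B$ to be smooth. The condition on $K$ can always be met by raising $\beta$. Part (b) does not require a local action. For example, coupling $\phi$ linearly to $n_f$ copies of a quartic scalar sector gives an action $n_f(S_0-W)$, where $W$ is the exact generating functional of one copy. A nondegenerate bounce of $S_0-W$ is covered with $\hbar=1/n_f$, however strongly that sector interacts and even if $S_0$ has no bounce.

\section{The functional renormalization group for bounded fluctuations}\label{sec:frg}

The infimum in \eqref{eq:def} can be found by solving a differential equation, which we give in Sec.~\ref{sec:flow}. In Sec.~\ref{sec:choice} we choose $K$ and $\beta$ in a weakly and a strongly coupled theory. The LPA follows in Sec.~\ref{sec:lpa}, and a toy model in Sec.~\ref{sec:demo}.

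\subsection{The BFEA flow equation}\label{sec:flow}

\begin{theorem}\label{thm:flow}
The function $\Gamma_\tau$ is the unique continuous viscosity solution of polynomial growth, on $0\le\tau\le1$, of
\begin{equation}\label{eq:flow}
\partial_\tau\Gamma_\tau[\bp]=\frac12\Tr F_\tau\!\left(K^{-1/2}\,\Gamma_\tau''[\bp]\,K^{-1/2}-1\right),
\qquad \Gamma_0=S+c_K,
\end{equation}
where
\begin{equation}\label{eq:F}
F_\tau(z)=
\begin{cases}
\dfrac{z}{1+\tau z}, & 1+\tau z\ge1/\beta,\\[2ex]
\beta^2z+\dfrac{(\beta-1)^2}{\tau}, & 1+\tau z<1/\beta .
\end{cases}
\end{equation}
\end{theorem}

The proof is in App.~\ref{app:flow}. Viscosity solutions are the standard weak solutions of nonlinear diffusion equations \cite{CIL}, and they satisfy the equation wherever they are smooth.

The first line of \eqref{eq:F} gives the Wetterich equation with regulator $R_\tau$, up to a field-independent term. It applies to every eigenmode whose propagator is below the cap. The second line continues the threshold function along its tangent, which removes the pole that drives the usual flow to convexity. The slope of $F_\tau$ always lies between $0$ and $\beta^2$. The right-hand side of \eqref{eq:flow} involves only $\Gamma_\tau''$, whether or not the background is homogeneous.

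\subsection{Choosing the kernel and the cap}\label{sec:choice}

In both of the following examples $D=0$, and the error per unit volume stays bounded as the volume grows.

\emph{Weak coupling.} Take \eqref{eq:S} with quartic term $\lambda\phi^4/4!$, and suppose that $V''\ge\kappa^2>0$ for $|\phi-\phi_F|\le2a$. Choose $K=p^2+\kappa^2$ and $\beta=1$, and let $s=K^{-1}(x,x)$. Define $\widetilde V$ by continuing $V$ outside this interval with its second-order Taylor polynomials at the endpoints. Then $\tS''\ge K$, and
\begin{equation}
|V-\widetilde V|\le \frac{V_3}{6}z^3+\frac{\lambda}{24}z^4,\qquad z=(|\phi-\phi_F|-2a)_+,
\end{equation}
where $V_3$ is the larger endpoint value of $|V'''|$. The right-hand side is convex in $\phi$. A centered Gaussian variable $\xi$ of variance $s$ obeys $\langle(|\xi|-a)_+^n\rangle\le e^{-a^2/2s}\langle|\xi|^n\rangle$. For any background with $|\bp(x)-\phi_F|\le a$, Theorem~\ref{thm:error} therefore gives
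\begin{equation}
\frac{|\Gamma[\bp]-\tP[\bp]|}{\V}\le\left(\frac{V_3s^{3/2}}{3}+\frac{\lambda s^2}{8}\right)e^{-a^2/2s}.
\end{equation}
At fixed masses and cutoff, $a^2\propto1/\lambda$, so the error is beyond all orders in $\lambda$.

\emph{Arbitrary coupling.} Let $\tS$ be the nearest-neighbor theory on a unit lattice with potential $-\mu^2\phi^2/2+\lambda\phi^4/4!$, for any $\lambda>0$ and $\mu^2\ge0$. Assume it is in the symmetric phase, where the susceptibility $\chi=\sum_y\langle\phi_x\phi_y\rangle$ is bounded in the volume. Add an external field and a long-range attraction of strength $A>0$,
\begin{equation}
S=\tS-\tfrac12A\,\phi\Pi\phi-h\sum_x\phi_x ,
\end{equation}
where $\Pi$ projects on the modes with $|p|<1/\ell$. Choose $K=1/\chi$. The regulator is then a mass term $r\ge0$, and $g_\tau=(1/\chi+r)G_\tau$.

We bound $G_\tau$ as in Ref.~\cite{BD}. The inequality of Ding, Song and Sun \cite{DSS}, extended there to $\phi^4$ theory, states that the connected two-point function with arbitrary sources lies entrywise between zero and its value at zero source. By the Griffiths inequality that value decreases with $r$. Hence $\|G_\tau\|\le\chi$. For $r>\mu^2$, the Brascamp--Lieb inequality (App.~\ref{app:frg}) also gives $\|G_\tau\|\le1/(r-\mu^2)$. Using the first bound for $r\le\mu^2+1/\chi$ and the second otherwise, we find $g_\tau\le2+\mu^2\chi$.

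Set $\beta=2+\mu^2\chi$, so that $D=0$. Since $S-\tS$ is concave, we may take $f_-=\tS-S$, and for $f_+$ the tangent plane of $S-\tS$ at $\bp$. For every background,
\begin{equation}\label{eq:kac}
-\tfrac12A\beta^2\chi\Tr\Pi\ \le\
\Gamma[\bp]-\Big(\tP[\bp]-\tfrac12A\,\bp\Pi\bp-h\sum_x\bp_x\Big)\ \le\ 0 .
\end{equation}
In a large volume the error per site is $O(\ell^{-d})$. For $A\chi>1$ and small $h$, the expression in parentheses has both a stable and a metastable homogeneous minimum. It is the van der Waals free energy known to describe metastability in the long-range limit \cite{PL}. The flow reproduces it, including the exact 1PI action of the strongly coupled short-distance theory.

\subsection{The local potential approximation}\label{sec:lpa}

Take $K=p^2+\kappa^2$ and $\beta=1$, and insert the ansatz $\Gamma_\tau=c_K+\int[\frac12(\partial\bp)^2+U_\tau(\bp)]$ into \eqref{eq:flow}. On a constant background the argument of $F_\tau$ is $(U_\tau''-\kappa^2)/(p^2+\kappa^2)$, so
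\begin{equation}\label{eq:lpa}
\partial_\tau U_\tau=\tfrac12\,(U_\tau''-\kappa^2)\;I\!\left(\kappa^2+\tau(U_\tau''-\kappa^2)_+\right),\qquad U_0=V .
\end{equation}
In four dimensions and infinite volume,
\begin{equation}
I(M^2)=\int_{|p|\le\Lambda}\frac{\td^4p}{(2\pi)^4}\frac1{p^2+M^2}
=\frac{\Lambda^2-M^2\ln(1+\Lambda^2/M^2)}{16\pi^2}.
\end{equation}
Replacing $U_\tau''$ by $V''$ and integrating gives the usual one-loop potential wherever $V''\ge\kappa^2$. Where $U_\tau''<\kappa^2$, including the whole non-convex region, \eqref{eq:lpa} is a linear heat equation. The LPA is a truncation, and its error is not covered by the theorems above.

\subsection{Demonstration in a simple model}\label{sec:demo}

The variational definition lets us establish a barrier without any truncation. Consider
\begin{equation}\label{eq:toy}
V=\frac{m^2}{2}\phi^2+\frac{\alpha}{3!}\phi^3+\frac{\lambda}{4!}\phi^4
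=V_0-hy-\frac{\mu^2}{2}y^2+\frac{\lambda}{4!}y^4,
\end{equation}
where $y=\phi+\alpha/\lambda$, $\mu^2=\alpha^2/(2\lambda)-m^2$ and $h=m^2\alpha/\lambda-\alpha^3/(3\lambda^2)$. Take $K=p^2+\kappa^2$, $\beta=1$ and $s=K^{-1}(x,x)$. Let $U(y)=(\Gamma-c_K)/\V$ be the exact BFEA potential on constant fields. We show in App.~\ref{app:example} that if $v^2\equiv6\mu^2/\lambda-3s>0$, then
\begin{equation}\label{eq:barrier}
U(0)-U(\pm v)\ \ge\ \frac{\lambda v^4}{24}-|h|v-\frac{\lambda s^2}{12}.
\end{equation}
When the right-hand side is positive, $U$ has a local minimum on each side of $y=0$.

Ref.~\cite{CHM} studied the strongly coupled point $m^2=1.4$, $\alpha=-9$, $\lambda=18.5$ numerically in the LPA, with a field-dependent cutoff. We take the same couplings and the fixed cutoff $\Lambda=2.5$. In the infinite-volume limit, the right-hand side of \eqref{eq:barrier} exceeds $0.010$ for $\kappa=1$, and exceeds $0.001$ for every $\kappa>0$. The untruncated potential thus has a barrier for every $\kappa$, in all sufficiently large volumes.

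\section{Conclusion}\label{sec:conc}

Capping the propagator in the Wetterich equation gives a non-convex effective action with an exact variational meaning. Its flow \eqref{eq:flow} is closed on arbitrary backgrounds, and its error obeys \eqref{eq:error} at any coupling. In the semiclassical regime it yields the weight of the critical bubble with exponential accuracy, and hence the decay rate to all loop orders.

These results have limits. They hold for scalar fields at fixed cutoff. We have assumed the usual relation between the real-time rate and the one-bubble sector. At strong coupling, we have evaluated the error bound only in the long-range model \eqref{eq:kac}. For the local model \eqref{eq:toy} we have proved that there is a barrier between constant fields, but not that the error \eqref{eq:ratea} in its rate is small. That would require an estimate of $D$ on a bubble background.

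Natural next steps are this estimate, the continuum limit, and the inclusion of fermions and gauge fields. In three dimensions, $e^{-B}$ describes the statistical part of the thermal nucleation rate, so truncations of \eqref{eq:flow} can be tested against lattice simulations.

\appendix

\section{Functional renormalization}\label{app:frg}

We collect the facts about the ordinary FRG that the proofs use. Here and in Apps.~\ref{app:error} and \ref{app:flow}, we use the variable $x=K^{1/2}\bp$ and omit the constant $c_K$ common to all effective actions.

For a comparison action $\tS$, let $\tP_\tau$ be \eqref{eq:gibbs} with regulator $R_\tau$, plus $\frac N2\ln\tau$. Thus $\tP_1=\tP$. The generating functional is finite for all sources and the measure has full support, so the map from sources to mean fields is a diffeomorphism of $\mathbb R^N$. Hence $\tP_\tau$ is smooth for $\tau>0$. The relation between Hessian and propagator, and the Wetterich equation \cite{Wetterich}, read
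\begin{equation}\label{eq:wett}
\tP_\tau''=1-\frac1\tau+\frac{g_\tau^{-1}}{\tau},\qquad
\partial_\tau\tP_\tau=\frac1{2\tau}\Tr(1-g_\tau).
\end{equation}

We need the behavior at large field and small $\tau$. A Gaussian trial state in \eqref{eq:gibbs} gives
\begin{equation}
\tP_\tau(x)\le\E\,\tS(x+w_\tau)-N\tau/2 .
\end{equation}
For lower bounds, note that \eqref{eq:gibbs} is monotone in the action. For an action $Q$ equal to $\frac12b|x|^2$ plus an affine function, the result is $Q+\frac N2\ln(1+\tau(b-1))$ whenever the logarithm is defined. The quadratic growth of $\tS$ therefore bounds $\tP_\tau$ below by a constant. If $\tS''\ge-M$, comparison with the tangent paraboloid at $x$ gives, for small $\tau$,
\begin{equation}
\tP_\tau(x)\ge\tS(x)+\tfrac N2\ln\big(1-\tau(M+1)\big).
\end{equation}
So $|\tP_\tau|$ is bounded by a polynomial uniformly in $\tau$, and $\tP_\tau\to\tS$ locally uniformly as $\tau\to0$.

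Finally, the Brascamp--Lieb inequality \cite{BL} implies that an action with Hessian at least $H>0$ everywhere has covariance at most $H^{-1}$. If $\beta\tS''\ge K$ in the original variables, it gives $g_\tau\le(1-\tau+\tau/\beta)^{-1}\le\beta$. This is the last statement of Theorem~\ref{thm:error}.

\section{Derivation of the error bound}\label{app:error}

We first prove \eqref{eq:dom}, a standard type of comparison \cite{Hajek}. Let $w'$ be a Brownian motion independent of $w$. The martingale
\begin{equation}
\int_0^tu\,\td w+\int_0^t(\beta^2-u^2)^{1/2}\,\td w'
\end{equation}
has quadratic variation $\beta^2t$ times the identity. By L\'evy's theorem, its value at $t=1$ is Gaussian with covariance $\beta^2$. The second integral has zero mean conditionally on $w$, so Jensen's inequality gives \eqref{eq:dom}.

Next let $X_t=x+\int_0^tu\,\td w$. Write $\mathcal C[S,u]$ for the expectation in \eqref{eq:def} at $\tau=1$. Apply It\^o's formula to $\tP_\sigma(X_t)$, with $\sigma=1-t$. By \eqref{eq:wett}, its drift plus the running cost is
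\begin{equation}
-\partial_\sigma\tP_\sigma+\frac12\Tr\left[u^2\tP_\sigma''+\frac{(1-u)^2}{\sigma}-u^2\right]
=\frac1{2\sigma}\Tr\left[(u-g_\sigma)\,g_\sigma^{-1}(u-g_\sigma)\right]\ge0 .
\end{equation}
Integrate up to $t=1-\delta$, or until $X$ leaves a ball, and take expectations. Let the radius of the ball go to infinity, and then let $\delta\to0$. Since $u$ is bounded, $\sup_t|X_t|$ has all moments. By App.~\ref{app:frg}, dominated convergence then applies to the boundary term. It also applies to $\Tr u^2$, and the two remaining integrands are non-negative, so monotone convergence applies to them. We obtain
\begin{equation}\label{eq:identity}
\mathcal C[\tS,u]=\tP(x)+\frac12\,\E\int_0^1\frac{\td t}{\sigma}\,
\Tr\left[(u-g_\sigma)\,g_\sigma^{-1}(u-g_\sigma)\right],
\end{equation}
where both sides may be $+\infty$.

For every control, \eqref{eq:identity} and \eqref{eq:dom} give
\begin{equation}
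\mathcal C[S,u]\ge\mathcal C[\tS,u]-\E f_-\ge\tP-\langle f_-\rangle_C .
\end{equation}
This is the lower bound in \eqref{eq:error}. For the upper bound, choose $u_t=\min(g_{1-t}(X_t),\beta)$. This coefficient is bounded, and locally Lipschitz for $t<1$. The equation for $X$ therefore has a unique solution, which extends continuously to $t=1$. For this control the last term of \eqref{eq:identity} equals $D$, so $\mathcal C[S,u]\le\tP+D+\langle f_+\rangle_C$. This proves Theorem~\ref{thm:error}. \qed

\section{The decay rate to all orders}\label{app:rate}

An exact 1PI action takes its minimum at the mean field, where it equals minus the logarithm of the partition function. Minimizing \eqref{eq:error} over $\Omega_F$ and $\Omega_b$ therefore proves part (a) of Theorem~\ref{thm:rate}.

For part (b) we construct the comparison actions. We treat the bubble; the FV is identical, without $q$ and $L$. Let $\Omega_b=\{|\psi|\le a\}$ and $\xi=qe_0+\psi$. Let $T(\xi)$ be the second-order Taylor polynomial of $S$ at $\phi_b$. Take a smooth function $\zeta$ that equals one on the ball of radius $3$ and vanishes outside radius $4$. Set
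\begin{equation}
\widehat S=T+\zeta(\xi/a)\,(S-T),\qquad \tS_q=\widehat S/\hbar-L .
\end{equation}
We take $a$ small enough that $L=\ln\Delta$ for $|\xi|\le3a$, and restrict to $|q|\le q_0\le a/2$.

\emph{The cap is not reached.} Since $S-T$ vanishes to third order, the Hessian of $\zeta(\xi/a)(S-T)$ is $O(a)$ everywhere. The Hessian of $L$ is bounded. The strict inequality $\beta S''[\phi_b]>K$ on $Y$ then gives $\beta\tS_q''\ge K/\hbar$ on all of $Y$, for small $a$ and $\hbar$. So $\tS_q$ is a comparison action with $D=0$.

\emph{The tails are small.} The difference $S_q-\tS_q$ vanishes for $|\psi|\le5a/2$ and grows polynomially. Its modulus is thus at most the convex function $f=(c_1/\hbar)(|\psi|-2a)_+^j$, for some constants $c_1$ and $j\ge1$. The covariance $C=\hbar\beta^2K^{-1}$ is $O(\hbar)$, so $\langle f\rangle_C=O(e^{-c/\hbar})$ uniformly for $|\bar\psi|\le a$.

\emph{The weights agree.} At fixed $q$, the function $\widehat S$ is uniformly convex in $\psi$. Its minimizer $\psi_c(q)$ is smooth and vanishes at $q=0$, so $|\psi_c|\le a/2$ for small $q_0$. By Laplace's method, the normalized measure $e^{-\tS_q}$ has mean tending to $\psi_c$ and gives weight $O(e^{-c/\hbar})$ to $|\psi|>a$. Its mean therefore lies in $\Omega_b$, and $\widetilde Z_q=Z_b(q)[1+O(e^{-c/\hbar})]$. Part (a) now gives \eqref{eq:rateb}.

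It remains to pass to the rate. Let $B^{\rm ex}=-\ln(Z_b/Z_F)$. Laplace's method with the parameter $q$ gives its loop expansion, which may be differentiated term by term in $q$. The leading term is
\begin{equation}
\big(S[\phi_b+qe_0+\psi_c(q)]-S[\phi_F]\big)/\hbar .
\end{equation}
This is stationary at $q=0$ with second derivative $\lambda_-/\hbar$, where $\lambda_-$ is the negative eigenvalue. For small $q_0$, $B^{\rm ex}$ thus has a unique nondegenerate maximum, and all its derivatives are $O(1/\hbar)$. The $j$th correction in \eqref{eq:rate} is then $O(\hbar^j)$.

Expanding first in $\psi$ and then in $q$ gives the same formal series as expanding in all modes together. So \eqref{eq:rate}, evaluated on $B^{\rm ex}$, generates the full loop expansion of the rate. Its first term is the Callan--Coleman result,
\begin{equation}
\frac{\Delta[\phi_b]}{(2\pi\hbar)^{d/2}}
\left|\frac{\det{}'S''[\phi_b]}{\det S''[\phi_F]}\right|^{-1/2}e^{-(S[\phi_b]-S[\phi_F])/\hbar},
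\end{equation}
where the prime omits the zero modes.

By \eqref{eq:rateb}, $B-B^{\rm ex}$ is exponentially small. So is the distance between their maxima, because the maximum of $B^{\rm ex}$ is nondegenerate. Finite differences with step $\hbar^{n+1}$ amplify these errors only by powers of $\hbar$. They approximate the derivatives of $\hbar B^{\rm ex}$ to $O(\hbar^{n+1})$, which gives the stated accuracy. The last claim follows because $B^{\rm ex}$ is independent of $K$, $\beta$ and $L$. \qed

\section{Derivation of the flow equation}\label{app:flow}

The derivative of $\nu^2z+(1-\nu)^2/\tau$ with respect to $\nu$ is $2[\nu(1+\tau z)-1]/\tau$. The minimum over $0\le\nu\le\beta$ is therefore $F_\tau(z)$. We claim that for any symmetric matrix $Z$,
\begin{equation}\label{eq:matrix}
\min_{0\le u\le\beta}\Tr\left[u^2Z+\frac{(1-u)^2}{\tau}\right]=\Tr F_\tau(Z).
\end{equation}
In an eigenbasis of $Z$, the trace on the left is
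\begin{equation}
\frac1\tau\sum_i\left[(1+\tau z_i)(u^2)_{ii}-2u_{ii}+1\right],
\qquad u_{ii}^2\le(u^2)_{ii}\le\beta^2 .
\end{equation}
If $1+\tau z_i\ge0$, the lower bound on $(u^2)_{ii}$ shows that the $i$th term is at least $F_\tau(z_i)$. If $1+\tau z_i<0$, the same follows from the upper bound and $u_{ii}\le\beta$. A diagonal $u$ attains all these values, which proves \eqref{eq:matrix}.

\emph{Existence.} In \eqref{eq:def}, replace $\tau-t$ by $\tau-t+\epsilon$, and compose $S$ with the projection onto the ball of radius $1/\epsilon$. The resulting control problem has a compact control set and bounded Lipschitz data. By dynamic programming \cite{FS}, its value $\Gamma^\epsilon$ is a continuous viscosity solution of the Bellman equation. By \eqref{eq:matrix}, that equation is \eqref{eq:flow} with $F_{\tau+\epsilon}$ in place of $F_\tau$.

We show that $\Gamma^\epsilon\to\Gamma$ locally uniformly. The effect of the projection tends to zero uniformly in the control, because all moments of $\eta$ are uniformly bounded. The shift by $\epsilon$ only lowers the cost, so $\Gamma^\epsilon\le\Gamma+o(1)$. Conversely, take any control and set it equal to $1$ when $\tau-t<\delta$. This changes $\E S$ by $O(\sqrt\delta)$ and the $\Tr u^2$ term by $O(\delta)$. The singular term now vanishes for $\tau-t<\delta$, and elsewhere its integral exceeds the regularized one by $O(\epsilon/\delta)$. Choosing $\delta=\sqrt\epsilon$ gives $\Gamma\le\Gamma^\epsilon+o(1)$. Viscosity solutions are stable under locally uniform limits \cite{CIL}, so $\Gamma$ is continuous and solves \eqref{eq:flow}.

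\emph{Uniqueness.} The function $F_\tau(z)$ extends continuously to $F_0(z)=z$. For $P\ge0$, Eq.~\eqref{eq:matrix} gives
\begin{equation}\label{eq:elliptic}
0\le\Tr F_\tau(Z+P)-\Tr F_\tau(Z)\le\beta^2\Tr P .
\end{equation}
The equation is thus degenerate parabolic and has no explicit dependence on $x$. The comparison theorem \cite[Theorem~8.2]{CIL} applies: a subsolution that lies below a supersolution initially and on the boundary of a ball does so inside the ball as well.

Take two solutions of polynomial growth, and add $\epsilon e^{c\tau}(1+|x|^2)^j$ to one of them. By \eqref{eq:elliptic}, the sum is a supersolution once $c$ is large enough for the given $j$. For large $j$ it exceeds the other solution on the boundary of every large ball, and hence everywhere. Letting $\epsilon\to0$ and exchanging the two solutions shows that they coincide. This proves Theorem~\ref{thm:flow}. \qed

\section{Worked example}\label{app:example}

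We prove \eqref{eq:barrier}. The control $u=1$ in \eqref{eq:def} gives the Gaussian upper bound
\begin{equation}\label{eq:upper}
U(y)\le V+\frac s2(V''-\kappa^2)+\frac{\lambda s^2}{8}
=V_0-\frac s2(\mu^2+\kappa^2)+\frac{\lambda s^2}{8}-hy-\frac{\lambda v^2}{12}y^2+\frac{\lambda}{24}y^4 .
\end{equation}

For a lower bound at $y=0$, use $\eta^4\ge2s\eta^2-s^2$ at each point. With $M^2=-\mu^2+\lambda s/6$,
\begin{equation}
S\ge\V\left(V_0-\frac{\lambda s^2}{24}\right)-h\int\eta+\tfrac12\,\eta\,(p^2+M^2)\,\eta .
\end{equation}
The linear term has zero mean. Put $Z=(M^2-\kappa^2)K^{-1}$, which is negative because $v^2>0$ implies $M^2<0$. By the It\^o isometry, the quadratic term and the running cost add up to
\begin{equation}
\frac12\,\E\int_0^1\td t\,\Tr\left[u^2Z+\frac{(1-u)^2}{1-t}\right]
\ge\frac12\Tr Z=\frac{\V s}{2}(M^2-\kappa^2),
\end{equation}
where we used $u^2\le1$. Therefore
\begin{equation}\label{eq:lower}
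U(0)\ge V_0-\frac s2(\mu^2+\kappa^2)+\frac{\lambda s^2}{24}.
\end{equation}
Subtracting \eqref{eq:upper} at $y=\pm v$ gives \eqref{eq:barrier}. The potential $U$ is continuous. It tends to infinity with $|y|$, since Theorem~\ref{thm:error} with $\tS=S$ gives $\Gamma\ge\Phi$. A positive right-hand side in \eqref{eq:barrier} thus forces a minimum on each open half-line.

For the couplings of Sec.~\ref{sec:demo}, $6\mu^2/\lambda\simeq0.25595$ and $h\simeq0.02893$. As $\V\to\infty$, $s\to I(\kappa^2)$. The terms in \eqref{eq:barrier} are as follows.
\begin{center}
\begin{tabular}{c|ccccc|c}
 & $s$ & $v^2$ & $\lambda v^4/24$ & $|h|v$ & $\lambda s^2/12$ & bound\\ \hline
$\kappa=1$ & 0.02703 & 0.17485 & 0.02357 & 0.01210 & 0.00113 & 0.0103\\
$\kappa\to0$ & 0.03958 & 0.13722 & 0.01451 & 0.01072 & 0.00242 & 0.0014
\end{tabular}
\end{center}
For every $\kappa>0$, $s$ is smaller than in the second row, so $v>0.37$. In this range $\lambda v^3/6>|h|$, and the bound increases as $s$ decreases. The second row is therefore a lower bound for all $\kappa>0$.

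\end{document}
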